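\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{An Exact Criterion for Bubble Necessity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

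\begin{abstract}
A bubble is necessary when the price of an asset exceeds the present value of its dividends in every equilibrium. We determine when this happens in overlapping generations endowment economies whose preferences, endowments, and dividends need not converge. Under uniform bounds on the curvature of preferences, all equilibria are bubbly \emph{if and only if} dividends have infinite present value at autarky interest rates and accumulated dividends, compounded at those rates, are summable relative to endowments. Without curvature bounds we give a sufficient condition that contains the Bubble Necessity Theorem of Hirano and Toda and its extension by Bosi, Le Van, and Pham, and that is also necessary under gross substitutability. Some restriction is unavoidable: for general convex preferences, bubble necessity is not a Borel property of the primitives, so no test built from series and limits can characterize it.
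\end{abstract}

\section{Introduction}

An asset carries a rational bubble if it sells for more than the present value of its dividends. \citet{HiranoToda2025} showed that some economies leave no alternative. In an overlapping generations (OLG) model with long-run endowment growth $G$, dividend growth $G_d$, and autarky interest rate $R$, their Bubble Necessity Theorem says that if
\begin{equation}
    R<G_d<G, \label{eq:HT}
\end{equation}
then every equilibrium has a bubble that does not vanish relative to the economy. This condition is sufficient but not necessary, and it presupposes that the economy settles down. This paper asks for the exact condition.

Our main result is as follows. Let $a_t$ be the endowment of the young, $D_t$ the dividend, and $q_t^*$ the date-0 price of the date-$t$ good at autarky interest rates. Define
\begin{equation}
    V^*\coloneqq \sum_{t=1}^\infty q_t^*D_t, \qquad J\coloneqq \sum_{t=1}^\infty \frac{q_1^*D_1+\dots+q_t^*D_t}{q_t^*a_t}. \label{eq:VJ}
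\end{equation}
The first series is the autarky value of the asset. The $t$-th term of the second is the size, relative to $a_t$, of a fund that has reinvested all past dividends at autarky rates. Under uniform bounds on the curvature of preferences, Theorem \ref{thm:main} shows that \emph{all equilibria are bubbly if and only if}
\begin{equation}
    J<\infty=V^*. \label{eq:criterion}
\end{equation}
The theorem also settles the remaining cases. If $J=\infty$, no equilibrium is bubbly. If both series converge, a fundamental equilibrium coexists with a continuum of bubbly ones. Under \eqref{eq:criterion} it determines the price in every equilibrium up to a bounded factor, which yields an exact condition for the bubble not to vanish. Nothing is assumed to converge, and saving need not increase with the interest rate.

The two series have separate roles. Up to a constant factor, $J$ is the sum of dividend yields when the asset is priced at the largest pure bubble that the economy can carry, so $J<\infty$ says that there is room for a bubble. If the price ever fell sufficiently far below that level, interest rates would stay so close to their autarky values that the asset would be worth a positive fraction of the tail of $V^*$. When $V^*=\infty$ this is impossible.

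The curvature bounds are not assumed by \citet{HiranoToda2025}, and \S\ref{sec:robust} examines what survives without them. Theorem \ref{thm:floor} gives a sufficient condition under their basic assumption on preferences alone. It contains their theorem, and it is also necessary whenever saving is nondecreasing in the interest rate. One would like an explicit criterion that requires neither curvature bounds nor monotonicity. Theorem \ref{thm:borel} shows that there is none.

\paragraph{Related literature}

The necessity of bubbles goes back to an example of \citet[\S7]{Wilson1981} and to Proposition 1(c) of \citet{Tirole1985}, which concerns a production economy and was corrected by \citet{PhamToda2026}. The general result for endowment economies is Theorem 2 of \citet{HiranoToda2025}.

The closest work is \citet*{BosiLeVanPham2026}. Their Theorem 2 dispenses with convergence. It assumes that, whenever the saving rate is below a fixed threshold, the interest rate is bounded by a reference rate that does not exceed endowment growth at any late date and at which dividends have infinite present value. It concludes that the price stays bounded away from zero relative to $a_t$, so that all equilibria are bubbly if $\sum D_t/a_t<\infty$ and none is otherwise. Their Proposition 1 shows that $V^*=\infty$ and $\sum D_t/a_t<\infty$ are both needed for bubble necessity. They also characterize the equilibrium set for stationary endowments and time-invariant separable utility, a case that overlaps with Example \ref{exmp:CRRA} below. For nonstationary economies their sufficient and necessary conditions do not meet. We close this gap. Proposition \ref{prop:critical} shows that the two necessary conditions are not jointly sufficient, and that bubbles can be necessary in economies where the conclusion of their Theorem 2 fails. That theorem is contained in Corollary \ref{cor:known}.

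Several of our tools are borrowed. The observation that a low price stays low drives the proofs in both \citet{HiranoToda2025} and \citet{BosiLeVanPham2026}; we replace their fixed threshold by a family of time-varying ones and show that the resulting bound is sharp. The series $\sum 1/(q_t^*a_t)$ and the use of two-sided curvature bounds come from the efficiency criterion of \citet{Cass1972}, developed for OLG economies by \citet{BalaskoShell1980} and \citet{OkunoZilcha1980}; see \citet{Dognini2026} for a recent version. The series $J$ weights that criterion by accumulated dividends. The three cases of Theorem \ref{thm:main} formally parallel the inaccessible, regular, and exit boundaries of birth and death processes \citep{Feller1959}, although we use no result from that theory. Theorem \ref{thm:borel} views equilibria as backward orbits of interval maps, as in \citet{MedioRaines2007}.

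\section{Prices, present values, and bubbles}\label{sec:prelim}

Time is $t=0,1,\dotsc$. An asset pays dividends $D_t\ge 0$, with $D_t>0$ infinitely often, and has ex-dividend prices $P_t>0$. Interest rates and date-0 prices are
\begin{equation*}
    R_t\coloneqq \frac{P_{t+1}+D_{t+1}}{P_t},\qquad q_0\coloneqq 1,\qquad q_{t+1}\coloneqq q_t/R_t.
\end{equation*}
The fundamental value is $V_t\coloneqq q_t^{-1}\sum_{s>t}q_sD_s$ and the bubble is $B_t\coloneqq P_t-V_t$. Since $q_tP_t=q_{t+1}P_{t+1}+q_{t+1}D_{t+1}$, we have
\begin{equation}
    q_tP_t\downarrow B_0\ge 0,\qquad q_tB_t=B_0. \label{eq:B}
\end{equation}
The prices are \emph{bubbly} if $B_0>0$ and \emph{fundamental} otherwise. In the bubbly case, \eqref{eq:B} gives $B_t/P_t\to 1$ and $\sum_{t\ge 1}D_t/B_t=V_0/B_0<\infty$.

\begin{lem}[{\citealp[Proposition 7]{Montrucchio2004}}]\label{lem:yield}
The prices are bubbly if and only if $\sum_{t\ge 1}D_t/P_t<\infty$.
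\end{lem}

The lemma is a consequence of the identity $P_0/(q_TP_T)=\prod_{t=1}^T(1+D_t/P_t)$.

\section{The criterion in example economies}\label{sec:example}

This section explains where the two series come from. Agents live for two periods. Generation $t$ has endowments $a_t,b_{t+1}>0$ and utility $(1-\beta)\log y+\beta\log z$, where $0<\beta<1$, and it buys the entire asset when young.

\subsection{Logarithmic economy}

The autarky interest rate is $R_t^*=(1-\beta)b_{t+1}/(\beta a_t)$, and saving at the rate $R$ is
\begin{equation}
    \beta a_t(1-R_t^*/R). \label{eq:logsaving}
\end{equation}
Put
\begin{equation}
    q_t^*\coloneqq \frac{1}{R_0^*\dotsb R_{t-1}^*},\qquad H_t\coloneqq \sum_{s=t}^\infty \frac{1}{q_s^*a_s}. \label{eq:H}
\end{equation}
Exchanging the order of summation in \eqref{eq:VJ} gives
\begin{equation}
    J=\sum_{t=1}^\infty q_t^*D_tH_t. \label{eq:J}
\end{equation}
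In particular, $J<\infty$ implies $H_0<\infty$.

A positive price path $Y_t$ for an asset without dividends clears the market if and only if $1/Y_t=1/(\beta a_t)+R_t^*/Y_{t+1}$. Such paths exist exactly when $H_0<\infty$, and they are
\begin{equation*}
    Y_t=\frac{\beta}{q_t^*(H_t+\lambda)},\qquad \lambda\ge 0.
\end{equation*}
Along them, $\sum_{t\ge 1}D_t/Y_t=(J+\lambda V^*)/\beta$. Thus \eqref{eq:criterion} says that dividend yields are summable on the largest pure bubble ($\lambda=0$) and on no other.

\subsection{A critical economy}

In the next economy $R=G_d=G=1$, so growth rates say nothing, and all three regimes occur.

\begin{prop}\label{prop:critical}
Let $\beta=1/2$, $a_t=1$, $b_t=(t/(t+1))^k$, and $D_t=(t+1)^{-\alpha}$, where $k>1$ and $\alpha>0$.
\begin{enumerate}
    \item If $\alpha\le 2$, all equilibria are fundamental.
    \item If $2<\alpha\le k+1$, all equilibria are bubbly, and in each of them $P_t$ is of exact order $1/t$.
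    \item If $\alpha>k+1$, fundamental and bubbly equilibria coexist.
\end{enumerate}
\end{prop}

\begin{proof}
Here $q_t^*=(t+1)^k$ and $H_t$ is of exact order $t^{1-k}$. Hence $J<\infty$ if and only if $\alpha>2$, and $V^*<\infty$ if and only if $\alpha>k+1$. By \eqref{eq:logsaving}, Theorem \ref{thm:main} below applies with $c=C=\beta$.
\end{proof}

For $1<\alpha\le 2$ we have $V^*=\infty$ and $\sum D_t/a_t<\infty$, the most natural translation of \eqref{eq:HT} into series, and yet no equilibrium has a bubble. For $2<\alpha\le k+1$ bubbles are necessary although $P_t/a_t\to 0$. No argument that bounds the saving rate away from zero can detect this case.

\section{Exact bubble necessity in OLG endowment economies}\label{sec:main}

\subsection{Model}

The model is that of \citet{HiranoToda2025}.

\paragraph{Agents and asset}
Generation $t$ has utility $U_t(y,z)$ over consumption when young and old, and endowments $a_t>0$ and $b_{t+1}\ge 0$. The initial old own the single share of the asset of \S\ref{sec:prelim}.

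\begin{asmp}\label{asmp:U}
Each $U_t:\R_+^2\to[-\infty,\infty)$ is continuous and quasi-concave. On $\R_{++}^2$ it is continuously differentiable, and both partial derivatives are positive.
\end{asmp}

Write $\bar b_t\coloneqq b_{t+1}/a_t$ and
\begin{equation*}
    f_t(y,z)\coloneqq \frac{(U_t)_y(a_ty,a_tz)}{(U_t)_z(a_ty,a_tz)}.
\end{equation*}
When $b_{t+1}>0$ for all $t$, the autarky rate is $R_t^*\coloneqq f_t(1,\bar b_t)$, and $q_t^*,H_t,V^*,J$ are given by \eqref{eq:H} and \eqref{eq:VJ}.

\paragraph{Equilibrium}
Optimal saving at the gross interest rate $R>0$ is
\begin{equation*}
    S_t(R)\coloneqq \argmax_{-b_{t+1}/R\le s\le a_t}U_t(a_t-s,b_{t+1}+Rs).
\end{equation*}
An \emph{equilibrium} is a sequence of prices $P_t>0$ with $P_t\in S_t(R_t)$ for all $t$.\footnote{Positivity is no restriction. A zero price is compatible with optimization only if the next price and dividend are zero, and $D_t>0$ infinitely often.} A bubbly equilibrium is \emph{asymptotically bubbly} if $\liminf P_t/a_t>0$. Because $0<P_{t+1}\le a_{t+1}$, in equilibrium $(P_t,R_t)$ lies in the feasible part of the offer curve,
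\begin{equation*}
    \cO_t\coloneqq \{(P,R)\in\R_{++}^2: P\in S_t(R),\ D_{t+1}\le RP\le a_{t+1}+D_{t+1}\}.
\end{equation*}

\subsection{Existence and lower bounds on prices}

An \emph{$N$-truncation} is a sequence $(P_t^N)_{t=0}^N$ with $P_N^N\in[0,a_N]$ and the following property. For each $t<N$, either $P_t^N$ and $X\coloneqq P_{t+1}^N+D_{t+1}$ are both zero, or both are positive and $(P_t^N,X/P_t^N)\in\cO_t$. The next lemma is the standard existence argument \citep{BalaskoShell1980,HiranoToda2025} in the form that we need.

\begin{lem}\label{lem:exist}
Under Assumption \ref{asmp:U}, every terminal price in $[0,a_N]$ belongs to some $N$-truncation. Every sequence of $N$-truncations with $N\to\infty$ has a subsequence that converges at each date to an equilibrium.
\end{lem}

All our lower bounds on prices come from one device.

\begin{defn}
A positive sequence $(Y_t)_{t\ge T}$ is a \emph{ceiling from date $T$} if, for all $t\ge T$,
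\begin{equation}
    (P,R)\in\cO_t\text{ and }P\le Y_t\implies R\le Y_{t+1}/Y_t. \label{eq:ceiling}
\end{equation}
It is a \emph{trap} if in addition $\sum_{t>T}D_t/Y_t=\infty$.
\end{defn}

\begin{lem}\label{lem:trap}
If $Y$ is a trap from date $T$, then $P_t>Y_t$ for all $t\ge T$ in every equilibrium.
\end{lem}

\begin{proof}
If $P_t\le Y_t$, then \eqref{eq:ceiling} gives
\begin{equation*}
    \frac{P_{t+1}}{Y_{t+1}}+\frac{D_{t+1}}{Y_{t+1}}=\frac{R_tP_t}{Y_{t+1}}\le\frac{P_t}{Y_t}\le 1.
\end{equation*}
By induction the same holds at all later dates. Summing yields $\sum_{s>t}D_s/Y_s\le 1$, a contradiction.
\end{proof}

\subsection{Exact Bubble Necessity Theorem}

We assume that saving is within constant factors of the logarithmic formula \eqref{eq:logsaving}.

\begin{asmp}[Bounded curvature]\label{asmp:curv}
We have $b_{t+1}>0$ for all $t$, and there are constants $0<c\le C<\infty$ such that for all $t$ and all $(P,R)\in\cO_t$,
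\begin{equation}
    c\,a_t(1-R_t^*/R)\le P\le C\,a_t(1-R_t^*/R). \label{eq:curv}
\end{equation}
\end{asmp}

The left inequality excludes indifference curves that bend too sharply, and the right one excludes those that are too flat. Both follow from familiar conditions. Note that $f_t\partial_zf_t-\partial_yf_t$ is the second derivative of the rescaled indifference curve.

\begin{prop}\label{prop:curv}
Let Assumption \ref{asmp:U} hold, with $U_t$ twice continuously differentiable on $\R_{++}^2$ and $b_{t+1}>0$. Suppose there is $K\ge 1$ such that for all $t$ we have $1/K\le R_t^*\le K$, $a_{t+1}+D_{t+1}\le Ka_t$, and
\begin{equation*}
    |\partial_yf_t|\le K,\qquad |\partial_zf_t|\le K,\qquad f_t\partial_zf_t-\partial_yf_t\ge 1/K
\end{equation*}
on $[1/2,1]\times[\bar b_t,\bar b_t+K]$. Then Assumption \ref{asmp:curv} holds.
\end{prop}

By compactness, the proposition covers any time-invariant $C^2$ utility whose indifference curves have nonzero curvature, provided that endowments stay in a compact subset of $\R_{++}^2$ and dividends are bounded. If the utility is also homothetic, it suffices that $\bar b_t$, $1/\bar b_t$, and $(a_{t+1}+D_{t+1})/a_t$ be bounded.\footnote{Boundedness of $D_t/a_t$ costs nothing. If it fails, then $J\ge\sum D_t/a_t=\infty$, and all equilibria are fundamental by Lemma \ref{lem:yield} because $P_t\le a_t$.}

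\begin{thm}[Exact bubble necessity]\label{thm:main}
Let Assumptions \ref{asmp:U} and \ref{asmp:curv} hold.
\begin{enumerate}
    \item\label{it:none} If $J=\infty$, all equilibria are fundamental.
    \item\label{it:both} If $J<\infty$ and $V^*<\infty$, then for every $\kappa\ge 0$ there is an equilibrium with $q_t^*P_t\to\kappa$ that is fundamental if $\kappa=0$ and bubbly if $\kappa>0$.
    \item\label{it:all} If $J<\infty$ and $V^*=\infty$, all equilibria are bubbly, and each satisfies
    \begin{equation}
        c\le\inf_{t\ge 0}q_t^*H_tP_t\le\limsup_{t\to\infty}q_t^*H_tP_t\le C. \label{eq:size}
    \end{equation}
\end{enumerate}
Hence all equilibria are bubbly if and only if $J<\infty=V^*$. Moreover, all equilibria are asymptotically bubbly if and only if
\begin{equation}
    V^*=\infty,\qquad \sum_{t=1}^\infty\frac{D_t}{a_t}<\infty,\qquad \sup_{t\ge 0}\sum_{s=t}^\infty\frac{q_t^*a_t}{q_s^*a_s}<\infty. \label{eq:asym}
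\end{equation}
\end{thm}

The three conditions in \eqref{eq:asym} are the exact counterparts of $R<G_d$, $G_d<G$, and $R<G$. Preferences enter both criteria only through autarky interest rates.

\subsection{Examples}

\begin{exmp}[Balanced growth]\label{exmp:CRRA}
Let $U_t=u(y)+\beta u(z)$ with $u'(x)=x^{-\gamma}$ for any $\gamma>0$, and let $(a_t,b_t)=(aG^t,bG^t)$ with $a,b>0$. The autarky rate is $R=(bG/a)^\gamma/\beta$. The last series in \eqref{eq:asym} equals $1/(1-R/G)$ if $R<G$ and diverges otherwise. So all equilibria are bubbly if and only if
\begin{equation*}
    \sum D_t/G^t<\infty=\sum D_t/R^t,
\end{equation*}
which forces $R<G$, and they are then asymptotically bubbly. On the boundary $R=G_d<G$, the dividends $D_t=R^t(t+1)^{-\alpha}$ make bubbles necessary exactly when $\alpha\le 1$.
\end{exmp}

\begin{exmp}[Fluctuating economies]
Let Assumptions \ref{asmp:U} and \ref{asmp:curv} hold, and suppose only that geometric averages converge: $a_t^{1/t}\to G$ and $(R_0^*\dotsb R_{t-1}^*)^{1/t}\to R>0$. Put $G_d\coloneqq\limsup D_t^{1/t}$. If $R<G_d<G$, then $H_t^{1/t}\to R/G$, and the root test applied to \eqref{eq:VJ} and \eqref{eq:J} gives $J<\infty=V^*$. Bubbles are therefore necessary, even if the autarky rate exceeds the growth rate at most dates.
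\end{exmp}

\section{Robustness of the criterion}\label{sec:robust}

We now drop Assumption \ref{asmp:curv}.

\subsection{Both curvature bounds are needed}

Neither inequality in \eqref{eq:curv} can be deleted from Theorem \ref{thm:main}.

\begin{exmp}[Flat indifference curves]
Take the endowments and dividends of Proposition \ref{prop:critical} with $k=\alpha=2$, so that $J=V^*=\infty$. Replace the utility by $y+z/R_t^*$, which leaves autarky rates unchanged. If $(P,R)\in\cO_t$ and $P<1$, then $R=R_t^*<1$. Hence the left inequality in \eqref{eq:curv} holds with $c=1$, and $Y_t=q_T^*/(2q_t^*)$ is a trap from any date $T$. By Lemma \ref{lem:trap} we have $P_T>1/2$ for all $T$, so all equilibria are asymptotically bubbly. With logarithmic utility none was bubbly.
\end{exmp}

\begin{exmp}[Unbounded curvature]
Let $a_t=b_t=1$ and $U_t=u(y)+z$, where $u'(1-p)=(1+\omega(p))/\e$. Here $\omega(p)=1/\log(1/p)$ on $(0,1/\e]$, $\omega=0$ to the left of this interval, and $\omega=1$ to the right. Then $R_t^*=1/\e$. Since $p\le\omega(p)\le 1$ on $[0,1]$, the right inequality in \eqref{eq:curv} holds with $C=2$. For $D_t=\e^{-t-1}/t$ ($t\ge 1$) we have $J<\infty=V^*$. However, $P_t=\e^{-t-1}$ satisfies $R_t=u'(1-P_t)$, so it is an equilibrium, and it is fundamental because $D_t/P_t=1/t$.
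\end{exmp}

\subsection{Necessity without curvature bounds}

In general, then, a criterion must use more of the offer curve than its slope at autarky. Define the \emph{price floor}
\begin{equation*}
    L_T\coloneqq\sup\{Y_T: Y\text{ is a trap from date }T\},\qquad \sup\emptyset\coloneqq 0.
\end{equation*}
We say that \emph{gross substitutability} holds if, for all $t$ and all $(P,R),(P',R')\in\cO_t$, the inequality $P<P'$ implies $R\le R'$. Below, $D/0$ means $\infty$ if $D>0$ and $0$ if $D=0$.

\begin{thm}[Bubble necessity for general preferences]\label{thm:floor}
Let Assumption \ref{asmp:U} hold.
\begin{enumerate}
    \item\label{it:suff} Every equilibrium satisfies $P_t\ge L_t$ for all $t$. All equilibria are bubbly if
    \begin{equation}
        \sum_{t\ge T}D_t/L_t<\infty\quad\text{for some }T, \label{eq:floor}
    \end{equation}
    and all are asymptotically bubbly if
    \begin{equation}
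        \sum_{t\ge 1}D_t/a_t<\infty\quad\text{and}\quad\liminf_{t\to\infty}L_t/a_t>0. \label{eq:floor2}
    \end{equation}
    \item\label{it:nec} Under gross substitutability, each of these conditions is also necessary for its conclusion. In that case, if all equilibria are bubbly, one of them satisfies $P_t/L_t\to 1$.
\end{enumerate}
\end{thm}

The earlier necessity theorems correspond to one particular family of traps.

\begin{cor}\label{cor:known}
Let Assumption \ref{asmp:U} hold. Suppose there are $\epsilon>0$, a date $T$, and rates $\rho_t>0$ such that $\sum_{t>T}D_t/(\rho_T\dotsb\rho_{t-1})=\infty$ and, for $t\ge T$,
\begin{equation}
    (P,R)\in\cO_t\text{ and }P\le\epsilon a_t\implies R\le\rho_t. \label{eq:flat}
\end{equation}
Then $L_t\ge\epsilon\inf_{s\ge t}a_s/(\rho_t\dotsb\rho_{s-1})$ for $t\ge T$.
\end{cor}

\begin{proof}
If this lower bound is positive, call it $Y_t$ and put $Y_s=Y_t\rho_t\dotsb\rho_{s-1}$ for $s>t$. Then $Y_s\le\epsilon a_s$ for all $s\ge t$, so $Y$ is a trap from date $t$.
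\end{proof}

Condition (B) of \citet{BosiLeVanPham2026} is the case $\rho_t\le a_{t+1}/a_t$. It gives $L_t\ge\epsilon a_t$, and their Theorem 2 follows from Theorem \ref{thm:floor}\ref{it:suff} and Lemma \ref{lem:yield}.

\citet{HiranoToda2025} assume that $a_{t+1}/a_t\to G$, that $b_t/a_t\to w$, that $f_t$ converges to a continuous $f$ uniformly on compact subsets of $\R_{++}\times\R_+$, and that $f(1,Gw)<G_d<G$, where $G_d=\limsup D_t^{1/t}$. Choose $\rho\in(f(1,Gw),G_d)$. Let $(P,R)\in\cO_t$ with $p\coloneqq P/a_t\le\epsilon\le 1/2$. Then $R=f_t(1-p,\bar b_t+Rp)$, and $Rp\le G+1$ for large $t$. Uniform convergence gives a bound $R\le M$ for large $t$ that does not depend on $\epsilon$, and so $Rp\le M\epsilon$. Since $\bar b_t\to Gw$, it follows that $R\le\rho$ for small $\epsilon$ and large $t$. Thus \eqref{eq:flat} holds with $\rho_t=\rho<G$. The root test gives $\sum D_t/\rho^t=\infty$ and $\sum D_t/a_t<\infty$. Hence \eqref{eq:floor2} holds and we recover their theorem.

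\subsection{No explicit criterion in general}

It remains to consider preferences with neither bounded curvature nor gross substitutability. Any test that starts from numbers depending on finitely many generations, and applies countably many sums, limits, suprema, and comparisons to them, selects a Borel set of economies. Conditions \eqref{eq:HT}, \eqref{eq:criterion}, and \eqref{eq:asym} are of this kind. No such test can be exact under Assumption \ref{asmp:U} alone.

\begin{thm}[Nonexistence of a general test]\label{thm:borel}
Let $a_t=b_t=1$, $D_{2n}=2^{-n-2}$, and $D_{2n+1}=0$. There are finite sets $\cU_t$ of concave utility functions satisfying Assumption \ref{asmp:U} such that
\begin{equation*}
    \Bigl\{(U_t)_{t\ge 0}\in\prod\nolimits_t\cU_t:\text{all equilibria are bubbly}\Bigr\}
\end{equation*}
is not a Borel set in the product of the discrete topologies.
\end{thm}

The reason is that backward-bending offer curves can encode an arbitrary countable tree, in such a way that a fundamental equilibrium exists exactly when the tree has an infinite branch.

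\section{Conclusion}

With bounded curvature, two series computed at autarky decide whether bubbles are impossible, possible, or necessary in a nonstationary OLG endowment economy. With gross substitutability, the price floor decides necessity. Without any such restriction there is no explicit test.

Some questions remain. The economies of Theorem \ref{thm:borel} have strongly time-varying preferences, so we have not excluded an exact test for convergent economies that satisfy neither restriction. We also have not treated production or aggregate risk.

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:exist}}

The maximum theorem, applied to $\exp U_t$, shows that $S_t$ is nonempty-valued and has a closed graph. For $0\le P<a_t$ and $X>0$, put $M_t(P,X)\coloneqq f_t(1-P/a_t,\bar b_t+X/a_t)$, which is continuous. By quasi-concavity and positivity of the gradient, for $0<P<a_t$ we have
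\begin{equation}
    P\in S_t(X/P)\iff X=PM_t(P,X). \label{eq:foc}
\end{equation}
If instead $X>PM_t(P,X)$, utility along the budget line has positive derivative at $P$, so every element of $S_t(X/P)$ exceeds $P$.

Fix $X>0$. The function $P\mapsto X-PM_t(P,X)$ is positive near $0$. If it has a zero in $(0,a_t)$, that zero lies in $S_t(X/P)$. Otherwise it is positive throughout, and letting $P\uparrow a_t$ gives $a_t\in S_t(X/a_t)$ by the closed graph property. Backward induction now produces a truncation from any terminal price.

Since $P_t^N\in[0,a_t]$, a diagonal subsequence converges at each date, say to $P_t$. Suppose that $X\coloneqq P_{t+1}+D_{t+1}>0$ but $P_t=0$. Passing to the limit in \eqref{eq:foc} gives $X=0\cdot M_t(0,X)=0$, a contradiction. As $D_t>0$ infinitely often, backward induction shows that $P_t>0$ for all $t$. The closed graph property then gives $P_t\in S_t(R_t)$. \qed

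\subsection{Proof of Proposition \ref{prop:curv}}

Fix $(P,R)\in\cO_t$ and drop the time subscript. Let $p=P/a\le 1$, so that $Rp\le K$. For $0\le s\le s_0\coloneqq\min\{p,1/2\}$, the point $(1-s,\bar b+Rs)$ lies in the rectangle of the proposition. Define
\begin{equation*}
    \psi(s)\coloneqq R-f(1-s,\bar b+Rs).
\end{equation*}
Utility along the budget line is quasi-concave and maximal at the saving rate $p$, so it is nondecreasing on $[0,p]$. Hence $\psi\ge 0$, and in particular $R\ge R^*\ge 1/K$. Moreover,
\begin{equation*}
    \psi'=\partial_yf-R\,\partial_zf=-(f\partial_zf-\partial_yf)-\psi\,\partial_zf\le-1/K+K\psi.
\end{equation*}
Thus $(\e^{-Ks}\psi)'\le-\e^{-K/2}/K$ on $[0,s_0]$. Integrating, and using $\psi(s_0)\ge 0$ and $s_0\ge p/2$, we get
\begin{equation*}
    R-R^*=\psi(0)\ge\eta p,\qquad \eta\coloneqq\e^{-K/2}/(2K).
\end{equation*}
Therefore $1-R^*/R\ge\eta p/(R^*+\eta p)\ge\eta p/(K+\eta)$. This is the right inequality in \eqref{eq:curv} with $C=1+K/\eta$.

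Let $c=1/(K(1+K))\le 1/2$. The left inequality is trivial if $p\ge 1/2$. If $p<1/2$, then $R=f(1-p,\bar b+Rp)\le R^*+Kp(1+R)$, and so $1-R^*/R\le Kp(1+1/R)\le p/c$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We use one lemma for each inequality in \eqref{eq:curv}.

\begin{lem}\label{lem:upper}
In every bubbly equilibrium, $B_0J\le CV_0$ and $\limsup q_t^*H_tP_t\le C$.
\end{lem}

\begin{proof}
By the right inequality in \eqref{eq:curv} and by \eqref{eq:B},
\begin{equation*}
    \frac{q_t}{q_t^*}-\frac{q_{t+1}}{q_{t+1}^*}=\frac{q_t}{q_t^*}\left(1-\frac{R_t^*}{R_t}\right)\ge\frac{q_tP_t}{Cq_t^*a_t}\ge\frac{B_0}{Cq_t^*a_t}.
\end{equation*}
Summing from $t$ onward gives $Cq_t\ge B_0q_t^*H_t$. Multiplying by $D_t$ and summing yields the first claim by \eqref{eq:J}. Multiplying by $P_t$ and using $q_tP_t\to B_0>0$ yields the second.
\end{proof}

\begin{lem}\label{lem:lower}
Let $J<\infty$ and $\lambda>0$. Then $Y_t^\lambda\coloneqq c/[q_t^*(H_t+\lambda)]$ is a ceiling from date $0$, and
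\begin{equation}
    \sum_{t\ge 1}D_t/Y_t^\lambda=(J+\lambda V^*)/c. \label{eq:sumY}
\end{equation}
\end{lem}

\begin{proof}
Write $Y=Y^\lambda$, which is positive because $H_0<\infty$. From $R_t^*q_{t+1}^*=q_t^*$ and $H_t-H_{t+1}=1/(q_t^*a_t)$ we get $1/Y_t-R_t^*/Y_{t+1}=1/(ca_t)$. If $(P,R)\in\cO_t$ and $P\le Y_t$, the left inequality in \eqref{eq:curv} gives
\begin{equation*}
    1-\frac{R_t^*}{R}\le\frac{P}{ca_t}\le\frac{Y_t}{ca_t}=1-R_t^*\frac{Y_t}{Y_{t+1}}.
\end{equation*}
Hence $R\le Y_{t+1}/Y_t$. Equation \eqref{eq:sumY} follows from \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part \ref{it:none} follows from Lemma \ref{lem:upper}, because $V_0\le P_0<\infty$.

For part \ref{it:all}, Lemma \ref{lem:lower} shows that $Y^\lambda$ is a trap for every $\lambda>0$. By Lemma \ref{lem:trap}, every equilibrium has $P_t>Y_t^\lambda$. Letting $\lambda\downarrow 0$ gives $q_t^*H_tP_t\ge c$. Hence $\sum_{t\ge 1}D_t/P_t\le J/c<\infty$, and the equilibrium is bubbly by Lemma \ref{lem:yield}. Lemma \ref{lem:upper} completes \eqref{eq:size}.

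For part \ref{it:both}, we may decrease $c$ so that $c\le 1$. Let $\tau_t\coloneqq\sum_{s>t}q_s^*D_s$, which tends to $0$. By \eqref{eq:curv}, $R\ge R_t^*$ on $\cO_t$. So every truncation satisfies $q_t^*P_t^N\le q_{t+1}^*(P_{t+1}^N+D_{t+1})$, and therefore
\begin{equation}
    q_t^*P_t^N\le q_N^*P_N^N+\tau_t\qquad(t\le N). \label{eq:trunc}
\end{equation}
If $\kappa=0$, take $P_N^N=0$. Lemma \ref{lem:exist} gives an equilibrium with $q_tP_t\le q_t^*P_t\le\tau_t\to 0$, which is fundamental.

If $\kappa>0$, let $Y=Y^\lambda$ with $\lambda=c/\kappa$. Then $q_t^*Y_t\uparrow\kappa$ and $Y_t\le ca_t\le a_t$, so we may take $P_N^N=Y_N$. We claim that $P_t^N\ge Y_t$ for all $t\le N$. If $P_{t+1}^N\ge Y_{t+1}$ but $P_t^N<Y_t$, then $P_t^N>0$ and its return exceeds $Y_{t+1}/Y_t$, contrary to \eqref{eq:ceiling}. The claim follows by backward induction. With \eqref{eq:trunc} and Lemma \ref{lem:exist}, it gives an equilibrium such that
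\begin{equation*}
    q_t^*Y_t\le q_t^*P_t\le\kappa+\tau_t.
\end{equation*}
Thus $q_t^*P_t\to\kappa$, and the equilibrium is bubbly by \eqref{eq:sumY} and Lemma \ref{lem:yield}.

The three cases are exhaustive and equilibria exist, so all equilibria are bubbly exactly in case \ref{it:all}. Finally, let $M\coloneqq\sup_tq_t^*a_tH_t$ be the supremum in \eqref{eq:asym}. If \eqref{eq:asym} holds, then $J\le M\sum D_t/a_t<\infty$, so case \ref{it:all} applies and $P_t/a_t\ge c/M$. Conversely, suppose all equilibria are asymptotically bubbly. Then we are in case \ref{it:all}, so $V^*=\infty$, $\sum D_t/a_t\le J<\infty$, and every $H_t$ is finite. The upper bound in \eqref{eq:size} and $\liminf P_t/a_t>0$ give $M<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:floor}}

Part \ref{it:suff} is immediate from Lemmas \ref{lem:trap} and \ref{lem:yield}. Part \ref{it:nec} rests on the following lemma.

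\begin{lem}\label{lem:converse}
Assume gross substitutability, and let the equilibrium $(P_t)$ be a limit of truncations with $P_N^N=0$. If it is bubbly, its bubble satisfies $B_T\le L_T$ for all $T$.
\end{lem}

\begin{proof}
For $Y>0$ let $\Phi_t(Y)\coloneqq\sup\{R:(P,R)\in\cO_t,\ P\le Y\}$, with $\sup\emptyset=0$. Gross substitutability gives
\begin{equation}
    (P',R')\in\cO_t\text{ and }P'>Y\implies R'\ge\Phi_t(Y). \label{eq:GS}
\end{equation}
For each $t$, let $\sigma(t)$ be the first date after $t$ with a positive dividend, and let $\eta_t\coloneqq\min\{1,D_{\sigma(t)}/B_{\sigma(t)}\}$. Fix $T$ and $\theta\in(0,1)$. Define $Y_T=\theta B_T$ and $Y_{t+1}=r_tY_t$, where
\begin{equation*}
    r_t\coloneqq\begin{cases}\Phi_t(Y_t)&\text{if }\Phi_t(Y_t)>0,\\ \eta_tR_t&\text{if }\Phi_t(Y_t)=0.\end{cases}
\end{equation*}
If $Y_t\le\theta B_t$, then $Y_t<P_t$, so $r_t\le R_t=B_{t+1}/B_t$ by \eqref{eq:GS}. By induction, $Y$ is well defined and $Y_t/B_t$ is nonincreasing and at most $\theta$. By construction, $Y$ is a ceiling from date $T$.

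We claim that $Y$ is a trap. Suppose instead that $\sum D_t/Y_t<\infty$. Whenever $\Phi_t(Y_t)=0$, we have $Y_{\sigma(t)}/B_{\sigma(t)}\le Y_{t+1}/B_{t+1}\le\eta_t$, and hence $D_{\sigma(t)}/Y_{\sigma(t)}\ge 1$. This can happen only finitely often, so there is $T'\ge T$ with $r_t=\Phi_t(Y_t)$ for all $t\ge T'$. Put
\begin{equation*}
    Z_t\coloneqq Y_t\Bigl(1+\sum_{s>t}D_s/Y_s\Bigr),\qquad\text{so that}\qquad Z_{t+1}+D_{t+1}=r_tZ_t.
\end{equation*}
We show by backward induction that $P_t^N\le Z_t$ for $T'\le t\le N$. This is clear for $t=N$. If $P_{t+1}^N\le Z_{t+1}$ but $P_t^N>Z_t$, then $P_t^N>Y_t$ and its return is below $r_t=\Phi_t(Y_t)$, contrary to \eqref{eq:GS}. Passing to the limit in $N$, we obtain
\begin{equation*}
    B_t\le P_t\le Z_t\le\theta B_t\Bigl(1+\sum_{s>t}D_s/Y_s\Bigr)\qquad(t\ge T').
\end{equation*}
This is false for large $t$ because $\theta<1$. So $Y$ is a trap and $L_T\ge\theta B_T$. Let $\theta\uparrow 1$.
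\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:floor}\ref{it:nec}]
Suppose all equilibria are bubbly. An equilibrium as in Lemma \ref{lem:converse} exists by Lemma \ref{lem:exist}, and it satisfies $B_t\le L_t\le P_t$. Hence $\sum_{t\ge 1}D_t/L_t\le V_0/B_0<\infty$, which is \eqref{eq:floor}, and $P_t/L_t\to 1$ because $B_t/P_t\to 1$. If this equilibrium is asymptotically bubbly, then $\liminf L_t/a_t>0$. Together with $\sum D_t/a_t\le\sum D_t/P_t<\infty$, this gives \eqref{eq:floor2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:borel}}

Write $\delta_n\coloneqq D_{2n}=2^{-n-2}\le 1/4$. We first show that two generations suffice to implement any Lipschitz backward map.

\begin{lem}\label{lem:realize}
Let $g_n:[0,1]\to[\delta_n,1]$ be Lipschitz for each $n\ge 0$. There are concave utility functions satisfying Assumption \ref{asmp:U}, with $U_{2n}$ and $U_{2n+1}$ depending only on $n$ and $g_n$, such that the sequences $x_n=P_{2n}$ arising in equilibrium are exactly the solutions in $[0,1]$ of
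\begin{equation}
    x_n=g_n(x_{n+1}),\qquad n\ge 0. \label{eq:orbit}
\end{equation}
\end{lem}

\begin{proof}
If $m_t:\R\to\R_{++}$ is continuous and nonincreasing, then $U_t(y,z)=y+\int_0^zm_t(s-1)\,ds$ is concave and satisfies Assumption \ref{asmp:U}. For such utilities, a positive sequence is an equilibrium if and only if
\begin{equation}
    P_t=\min\{1,Xm_t(X)\},\qquad X=P_{t+1}+D_{t+1}, \label{eq:ql}
\end{equation}
for all $t$. Let $I_n\coloneqq[\delta_{n+1},1+\delta_{n+1}]$. Choose $k\ge 1$ such that $\log g_n(X-\delta_{n+1})$ is $k$-Lipschitz as a function of $\log X$ on $I_n$. Define $\phi_{2n+1}$ on $I_n$ and $\phi_{2n}$ on $\phi_{2n+1}(I_n)$ by
\begin{equation*}
    \phi_{2n+1}(X)\coloneqq\tfrac12(\delta_{n+1}/X)^k,\qquad \phi_{2n}(\phi_{2n+1}(X))\coloneqq g_n(X-\delta_{n+1}).
\end{equation*}
Both functions take values in $(0,1]$. The first is decreasing, and $\log\phi_{2n}$ is $1$-Lipschitz in the logarithm of its argument. So in both cases $m_t(X)\coloneqq\phi_t(X)/X$ is positive, continuous, and nonincreasing. Extend it to $\R$ by constants. Any $P_{2n+2}\in[0,1]$ has $P_{2n+2}+D_{2n+2}\in I_n$, and $D_{2n+1}=0$. Hence \eqref{eq:ql} reads $P_{2n+1}=\phi_{2n+1}(P_{2n+2}+\delta_{n+1})$ and $P_{2n}=g_n(P_{2n+2})$.
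\end{proof}

Call $\pi:\{1,2,\dotsc\}\to\{0,1,\dotsc\}$ a \emph{parent map} if $\pi(n)<n$ for all $n$. A \emph{chain} of $\pi$ is an infinite sequence $n_0<n_1<\dotsb$ with $\pi(n_{i+1})=n_i$ for all $i$.

\begin{lem}\label{lem:chain}
For each parent map $\pi$ there are maps $g_n$ as in Lemma \ref{lem:realize}, with $g_n$ depending only on $n$ and $\pi(n+1)$, such that all equilibria are bubbly if and only if $\pi$ has no chain.
\end{lem}

\begin{proof}
Let $h_n:[\delta_n,1]\to[1/2,1]$ be the increasing affine bijection. For $j\ge m$ define $\xi_{m,j}\in[\delta_j,1]$ by $\xi_{m,m}=\delta_m$ and $\xi_{m,j+1}=h_j(\xi_{m,j})$. Let $g_n$ be the continuous function that equals $\xi_{\pi(n+1),n}$ on $[0,1/4]$, equals $h_n^{-1}$ on $[1/2,1]$, and is affine on $[1/4,1/2]$. Note that $g_j(\xi_{m,j+1})=\xi_{m,j}$.

Given a solution of \eqref{eq:orbit}, call $n$ \emph{low} if $x_n\le 1/4$. If $n\ge 1$ is low, then $x_{n-1}=\xi_{\pi(n),n-1}$, and so $x_j=\xi_{\pi(n),j}$ for $\pi(n)\le j<n$. Thus $\pi(n)$ is low, while $x_j\ge 1/2$ for $\pi(n)<j<n$. In other words, $\pi(n)$ is the last low index before $n$. If $\pi$ has no chain, every equilibrium therefore has only finitely many low indices. Then $D_{2n}/P_{2n}\le 4\delta_n$ for large $n$, and the equilibrium is bubbly by Lemma \ref{lem:yield}.

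Conversely, let $(n_i)$ be a chain. Put $x_j=\xi_{n_i,j}$ for $n_i\le j<n_{i+1}$, and define $x_j$ for $j<n_0$ by \eqref{eq:orbit}. This sequence solves \eqref{eq:orbit}: at $j=n_{i+1}-1$ we have $x_{j+1}=\delta_{j+1}\le 1/4$, so $g_j(x_{j+1})=\xi_{n_i,j}=x_j$, and the other indices are immediate. In the corresponding equilibrium $D_{2n_i}/P_{2n_i}=1$ for all $i$, so it is fundamental.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
Let $\cU_{2n}$ and $\cU_{2n+1}$ consist of the utility functions that Lemmas \ref{lem:realize} and \ref{lem:chain} assign to the $n+1$ possible values of $\pi(n+1)$.

Let $\N^{<\N}$ be the set of finite sequences of natural numbers. A \emph{tree} is a subset $\mathcal T\subset\N^{<\N}$ that is closed under taking initial segments. Give the set of trees the topology inherited from $\{0,1\}^{\N^{<\N}}$. The set of trees with an infinite branch is complete analytic, and in particular is not Borel \citep[Theorem 27.1]{Kechris1995}.

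Enumerate $\N^{<\N}$ as $s_0=\emptyset,s_1,s_2,\dotsc$ so that each sequence comes after its proper initial segments. For $n\ge 1$, if $s_n\in\mathcal T$, let $\pi_{\mathcal T}(n)$ be the index of the sequence obtained by deleting the last entry of $s_n$; otherwise let $\pi_{\mathcal T}(n)=0$. An infinite branch of $\mathcal T$ gives a chain of $\pi_{\mathcal T}$. Conversely, along a chain we have $n_i\ne 0$ for $i\ge 1$, so $s_{n_{i+1}}$ belongs to $\mathcal T$ and extends $s_{n_i}$, which gives an infinite branch.

The map from $\mathcal T$ to the utility sequence associated with $\pi_{\mathcal T}$ is continuous, since each $U_t$ depends on one coordinate of $\mathcal T$. By Lemma \ref{lem:chain}, the preimage of the set in the theorem is the set of trees with no infinite branch. That set is not Borel, so neither is the set in the theorem.
\end{proof}

\end{document}
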